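\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{eg}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kb}{\mathsf{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\tilt}{\operatorname{tilt}}
\newcommand{\La}{\Lambda}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Tilting-connectedness of blocks of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric algebra is tilting-connected if any two of its basic tilting complexes are joined by a sequence of irreducible mutations. Blocks of finite groups with cyclic defect groups have this property. We show that blocks in general do not, in any prime characteristic. We also determine the tilting-connected blocks with a normal abelian defect group and inertial index $2$, $3$, or a prime smaller than the characteristic. Finally, for every prime we give a principal block with abelian defect groups which is derived equivalent to its Brauer correspondent, but cannot be obtained from it by irreducible mutations. The proofs use an obstruction coming from decomposition numbers and automorphisms.
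\end{abstract}

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and let $A$ be a finite-dimensional symmetric $k$-algebra. Any indecomposable summand of a basic tilting complex over $A$ may be exchanged, by means of an approximation triangle, to produce another tilting complex. This operation is called irreducible mutation. The algebra $A$ is called tilting-connected if all of its basic tilting complexes arise from the projective generator by repeating it. In that case, mutation produces every algebra derived equivalent to $A$, up to Morita equivalence.

The operation has its origin in the work of Rickard~\cite{Ric89} and Okuyama~\cite{Oku97} on derived equivalences between blocks of finite groups, and it is one of the main tools for verifying Brou\'e's abelian defect group conjecture. Aihara and Iyama~\cite{AI12} developed its general theory, and asked when iterated irreducible mutation is transitive.

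There are positive answers for several families of blocks. Aihara~\cite{Aih13} proved that symmetric algebras of finite representation type are tilting-connected, which covers the blocks with cyclic defect groups. Adachi, Aihara and Chan~\cite{AAC18} treated a class of Brauer graph algebras which includes the group algebra of the alternating group $\mathfrak A_4$ in characteristic $2$, and Kozakai~\cite{Koz23} treated certain blocks covering cyclic blocks. In the other direction, an unpublished symmetric counterexample of Aihara, Grant and Iyama is mentioned in \cite{Aih13}, and Dugas~\cite{Dug19} constructed algebras whose silting complexes are not connected by mutation. To our knowledge, it has remained open whether every block of a finite group is tilting-connected.

We answer this question in the negative.

\begin{thm}\label{thm:introA}
Let $E$ be any non-trivial finite group of order prime to $p$. There is an elementary abelian $p$-group $D$, with a faithful action of $E$, such that the block $B=k[D\rtimes E]$ is not tilting-connected. In fact, no two distinct shifts of $B$ are joined by a sequence of irreducible mutations.
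\end{thm}

This is proved as Theorem~\ref{thm:A}. The smallest example that our methods provide is the generalised dihedral group of order $18$, in characteristic $3$.

For small inertial quotients we obtain a classification. We say that a group $E$ acts \emph{freely} on a group if every non-identity element of $E$ fixes only the identity. If $E$ has prime order and acts coprimely on an abelian group $D$, then it acts freely on $[D,E]$. The next theorem is Corollary~\ref{cor:B}.

\begin{thm}\label{thm:introB}
Let $B$ be a block with a normal abelian defect group $D$, whose inertial quotient $E$ is cyclic and acts freely on $[D,E]$. Suppose that $|E|<p$ or $|E|\le 3$. Then $B$ is tilting-connected if and only if $[D,E]$ is cyclic or a Klein four group.
\end{thm}

Tilting-connectedness is a derived invariant, so normality of $D$ may be dropped for any block which satisfies Brou\'e's conjecture. In Corollary~\ref{cor:SL4} we deduce that some blocks of $\mathrm{SL}_4(q)$ are not tilting-connected.

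A shift of $B$ has the same endomorphism algebra as $B$. So Theorem~\ref{thm:introA} leaves open the possibility that irreducible mutation still reaches every \emph{algebra} in the derived equivalence class of a block. This also fails, even for the equivalences predicted by Brou\'e.

\begin{thm}\label{thm:introC}
For every prime $p$ there is a finite group with abelian Sylow $p$-subgroups whose principal block $B$, with Brauer correspondent $b$, has the following properties.
\begin{enumerate}
\item $B$ and $b$ are derived equivalent.
\item If $T$ is obtained from $b$ by irreducible mutations, then $\End(T)^{\rm op}$ is not Morita equivalent to $B$.
\end{enumerate}
\end{thm}

This is Theorem~\ref{thm:C}.

\begin{rem}
All of our results concern mutation at one summand at a time. They do not decide whether every derived equivalence between blocks is a composite of perverse equivalences in the sense of Chuang and Rouquier~\cite{CR}, since those allow several summands to be mutated at once.
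\end{rem}

Our method is as follows. A tilting complex over a block lifts to characteristic zero, where each irreducible character $\chi$ occurs in exactly one degree. If the decomposition numbers of $\chi$ are coprime, then an irreducible mutation can change this degree only when $\chi$ reduces to a simple module for the current endomorphism algebra. We rule this out by finding a second character with the same decomposition numbers, and an automorphism which tells the two reductions apart. Here we use Dugas's observation~\cite{Dug19} that mutation preserves invariance under automorphisms. The argument also works for deformations over $k[[t]]$, and we need both kinds of lift for Theorem~\ref{thm:introB}.

Section~\ref{sec:mutation} collects the results on mutation and lifting that we use. In Section~\ref{sec:obstruction} we establish the obstruction, Theorem~\ref{thm:criterion}. We apply it in Section~\ref{sec:normal} to prove Theorems~\ref{thm:introA} and~\ref{thm:introB}. In Section~\ref{sec:broue} we combine it with a calculation of Cartan forms to prove Theorem~\ref{thm:introC}.

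\section{Tilting complexes}\label{sec:mutation}

\subsection{Mutation}

Modules are finitely generated left modules. For a ring $\La$, we write $\Kb(\La)$ for the homotopy category of bounded complexes of projective $\La$-modules, and $K_0(\La)$ for its Grothendieck group. Every ring to which we apply this is module-finite over a field or a complete local Noetherian ring, so $\Kb(\La)$ is a Krull--Schmidt category.

An object $T$ which generates $\Kb(\La)$ as a thick subcategory is \emph{silting} if $\Hom(T,T[n])=0$ for $n>0$, and \emph{tilting} if this holds for $n\neq0$. It is \emph{basic} if its indecomposable summands are pairwise non-isomorphic.

Let $A$ be a finite-dimensional $k$-algebra, and let $T=X\oplus M$ be a basic silting complex with $X$ indecomposable. Form a triangle
\[
X\xrightarrow{\;f\;} M'\longrightarrow X'\longrightarrow X[1]
\]
in which $f$ is a minimal left $\add(M)$-approximation. Then $X'\oplus M$ is the irreducible left mutation of $T$ at $X$. Irreducible right mutation is defined dually.

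\begin{thm}[{\cite[\S2]{AI12}}]\label{thm:AI}
\leavevmode
\begin{enumerate}
\item The classes of the indecomposable summands of a basic silting complex in $\Kb(\La)$ form a basis of $K_0(\La)$.
\item Irreducible mutations of basic silting complexes over $A$ are basic silting complexes, and left and right mutation are mutually inverse.
\item If $A$ is symmetric, then every silting complex over $A$ is tilting.
\end{enumerate}
\end{thm}

\begin{defn}
Let $A$ be symmetric. The graph $\tilt A$ has the isomorphism classes of basic tilting complexes as vertices, and the irreducible mutations as edges. We denote the vertex given by the basic projective generator by $A$, and its connected component by $\tilt^\circ A$. We call $A$ \emph{tilting-connected} if $\tilt A$ is connected.
\end{defn}

A derived equivalence induces an isomorphism of these graphs, and the shift functor acts on $\tilt A$ by automorphisms. The idea of the next lemma is due to Dugas~\cite{Dug19}.

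\begin{lem}\label{lem:stable}
Let $\sigma$ be an automorphism of a symmetric algebra $A$. Suppose that twisting by $\sigma$ fixes the isomorphism class of each indecomposable projective module. Then it fixes the isomorphism class of each indecomposable summand of each $T\in\tilt^\circ A$.
\end{lem}

\begin{proof}
Twisting is a triangle autoequivalence of $\Kb(A)$. If it fixes $X$ and $\add(M)$, then it sends a minimal left or right $\add(M)$-approximation of $X$ to another one. Minimal approximations are unique up to isomorphism, so twisting fixes the new summand of the mutation. The result follows by induction on the distance from $A$.
\end{proof}

We shall use the following known cases of tilting-connectedness.

\begin{thm}[{\cite{Aih13,AAC18}}]\label{thm:known}
Symmetric algebras of finite representation type are tilting-connected. So are the Brauer graph algebras whose graph contains at most one cycle of odd length and no cycle of even length.
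\end{thm}

When $p=2$, the algebra $k\mathfrak A_4$ is the Brauer graph algebra of a triangle, so it is tilting-connected.

\subsection{Lifting}

Let $R$ be a complete local commutative Noetherian ring with residue field $k$. An \emph{$R$-order} is an $R$-algebra which is free of finite rank as an $R$-module.

\begin{thm}[{\cite[\S3]{Ric91b}}]\label{thm:lift}
Let $\La$ be an $R$-order and let $A=k\otimes_R\La$. Suppose that $X\in\Kb(A)$ satisfies $\Hom(X,X[n])=0$ for $n=1,2$. Then there is $\tilde X\in\Kb(\La)$, unique up to isomorphism, with $k\otimes_R\tilde X\cong X$. If $X$ is tilting, then so is $\tilde X$.
\end{thm}

By uniqueness, lifting commutes with direct sum decompositions of a tilting complex, and with twisting by $R$-algebra automorphisms of $\La$. By Nakayama's lemma, the lift of an indecomposable complex is indecomposable.

Results such as the following are known in greater generality; see \cite{AH24,Eis22}. We include the short proof.

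\begin{lem}\label{lem:tensor}
Let $A$ be a tilting-connected symmetric algebra, and let $C$ be a finite abelian $p$-group. Then $A\otimes kC$ is tilting-connected.
\end{lem}

\begin{proof}
Put $R=kC$. Let $T$ be a basic tilting complex over $A\otimes R$, and let $\bar T=k\otimes_RT$. The complex $\Hom^\bullet(T,T)$ is a bounded complex of free $R$-modules with no cohomology in positive degrees. Hence $\Hom^\bullet(\bar T,\bar T)=k\otimes_R\Hom^\bullet(T,T)$ has no cohomology in positive degrees either. As $\bar T$ generates $\Kb(A)$, it is silting, and therefore tilting. The uniqueness in Theorem~\ref{thm:lift} gives $T\cong\bar T\otimes R$, so $\bar T$ is basic.

We have $\Hom(X\otimes R,Y\otimes R)=\Hom(X,Y)\otimes R$ for $X,Y\in\Kb(A)$. Thus $-\otimes R$ preserves indecomposability and minimal approximations. It therefore carries a path from $A$ to $\bar T$ to a path from $A\otimes R$ to $T$.
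\end{proof}

\section{An obstruction to mutation}\label{sec:obstruction}

In this section, $R$ is a complete discrete valuation ring with residue field $k$ and fraction field $K$, of either characteristic. We fix an $R$-order $\La$ such that $A=k\otimes_R\La$ is symmetric, and we identify $K_0(A)$ with $K_0(\La)$.

\subsection{The degree of a module}

Let $V$ be a $K\La$-module. For $Y\in\Kb(\La)$, set
\[
h^n(Y,V)=\dim_K H^n\bigl(\Hom_\La(Y,V)\bigr),\qquad
h(Y,V)=\sum_n h^n(Y,V),
\]
and $\langle Y,V\rangle=\sum_n(-1)^nh^n(Y,V)$. Then $\langle-,V\rangle$ is a linear form on $K_0(\La)$. Its values on the indecomposable projectives are the decomposition numbers of $V$. If $X$ is a summand of a tilting complex over $A$, we write $h^n(X,V)$ for $h^n(\tilde X,V)$, and similarly for $h(X,V)$ and $\langle X,V\rangle$.

\begin{defn}
We say that $V$ is \emph{solitary} if it is simple and its block of $K\La$ has no other simple module. We say that $V$ has \emph{primitive class} if $\langle-,V\rangle\colon K_0(\La)\to\Z$ is surjective.
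\end{defn}

If $K\La$ is semisimple, then every simple module is solitary.

\begin{lem}\label{lem:degree}
Let $V$ be solitary and let $T\in\tilt A$. There is exactly one integer $n$ with $h^n(T,V)\neq0$.
\end{lem}

\begin{proof}
Let $c$ be the block idempotent of $K\La$ belonging to $V$. Then $cK\tilde T$ is a tilting complex over $cK\La$, and this algebra has a unique indecomposable projective module $P$. Replace the complex by a homotopy equivalent one $Z$ whose differentials are radical maps.

Suppose that the first and last non-zero terms of $Z$ lie in degrees $i<j$. A map $Z^i\to Z^j$ which identifies two summands isomorphic to $P$ defines a chain map $Z\to Z[j-i]$. It is not null-homotopic, because it is not radical. This is impossible, so $Z$ is a shift of a non-zero direct sum of copies of $P$.
\end{proof}

We call this integer the \emph{degree} of $V$ in $T$, and denote it by $d_T(V)$. For blocks, its parity is the sign in the associated perfect isometry~\cite{Bro90}. The lemma gives
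\begin{equation}\label{eq:sign}
\langle X,V\rangle=(-1)^{d_T(V)}h(X,V)\qquad\text{for every summand $X$ of $T$.}
\end{equation}
Note also that $d_{A[n]}(V)=n$ for all $n\in\Z$.

\subsection{Using automorphisms to show that a degree is constant}

Let $\Sigma=\langle\sigma\rangle$ be a cyclic group of order $r$ prime to $p$, acting on $\La$ by $R$-algebra automorphisms. Let $\hat\La=\La\rtimes\Sigma$ be the skew group algebra. By Hensel's lemma, $R$ contains a primitive $r$th root of unity. We use the notation $h$ and $\langle-,-\rangle$ for $\hat\La$ as well.

\begin{thm}\label{thm:criterion}
Suppose that $\sigma$ fixes the isomorphism class of each indecomposable projective $A$-module. Let $\hat V$ and $\hat W$ be $K\hat\La$-modules, with restrictions $V$ and $W$ to $K\La$, such that
\begin{enumerate}
\item $V$ and $W$ are solitary;
\item $\langle-,V\rangle=\langle-,W\rangle$, and $V$ has primitive class;
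\item $\sigma$ acts as the identity on $\hat V$, and does not act as a scalar on $\hat W$.
\end{enumerate}
Then $d_T(V)=0$ for all $T\in\tilt^\circ A$. In particular, the shifts $A[n]$, for $n\in\Z$, lie in pairwise distinct components of $\tilt A$.
\end{thm}

\begin{proof}
The last statement follows from the first, as $d_{A[n]}(V)=n$ and the shift acts on $\tilt A$.

Suppose that the first statement fails. Then there are adjacent vertices $T=X\oplus M$ and $T'=X'\oplus M$ of $\tilt^\circ A$ with $d_T(V)\neq d_{T'}(V)$. Since $M$ is a summand of both, Lemma~\ref{lem:degree} forces $h(M,V)=0$. So $\langle-,V\rangle$ vanishes on every summand of $M$. By (ii) and Theorem~\ref{thm:AI}(i), we have $\langle X,V\rangle=\pm1$. Applying (ii) and \eqref{eq:sign} to both modules gives
\begin{equation}\label{eq:one}
h(M,V)=h(M,W)=0,\qquad h(X,V)=h(X,W)=1.
\end{equation}

Now let $\hat T=\hat\La\otimes_\La\tilde T$. By Lemma~\ref{lem:stable} and the uniqueness of lifts, every indecomposable summand of $\tilde T$ is $\sigma$-stable. Hence the restrictions to $\La$ of $\hat T$ and of $\hat\La\otimes_\La\tilde X$ are $\tilde T^{\oplus r}$ and $\tilde X^{\oplus r}$, respectively. By adjunction, $\Hom(\hat T,\hat T[n])=0$ for $n\neq0$. Also $\hat T$ generates $\Kb(\hat\La)$, because $\tilde T$ generates $\Kb(\La)$. Thus $\hat T$ is a tilting complex.

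Decompose $\hat\La\otimes_\La\tilde X$ and $\hat\La\otimes_\La\tilde M$ into indecomposables, to obtain $\hat T=Y_1\oplus\dots\oplus Y_s$. By Theorem~\ref{thm:AI}(i), the classes of the $Y_i$ span $K_0(\hat\La)$.

For an $r$th root of unity $\zeta$, let $\hat V_\zeta$ be the extension of $V$ on which $\sigma$ acts as $\zeta$. Let $U$ be $\hat W$ or one of the $\hat V_\zeta$. By adjunction and \eqref{eq:one}, we have $h(\hat T,U)=1$. So there is a unique index $i=i(U)$ with $h(Y_i,U)\neq0$. For this index $\langle Y_i,U\rangle=\pm1$, and $Y_i$ is a summand of $\hat\La\otimes_\La\tilde X$.

Put $Y=Y_{i(\hat W)}$. It is non-zero, so it is not acyclic, and its restriction to $\La$ is isomorphic to $\tilde X^{\oplus m}$ for some $m\geq1$. Therefore $\Hom_\La(Y,V)$ has non-zero cohomology. Decomposing this complex into eigenspaces for $\Sigma$ gives
\[
\Hom_\La(Y,V)=\bigoplus_\zeta\Hom_{\hat\La}(Y,\hat V_\zeta).
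\]
Hence $i(\hat V_\zeta)=i(\hat W)$ for some $\zeta$. The linear forms $\langle-,\hat V_\zeta\rangle$ and $\langle-,\hat W\rangle$ then agree, up to one overall sign, on all the $Y_i$, and so on $K_0(\hat\La)$. Both are positive on $\hat\La$, so they are equal, and $\dim V=\dim W$.

Finally, evaluate the two forms on the projective module $\hat\La\varepsilon$, where $\varepsilon=r^{-1}\sum_{j=0}^{r-1}\zeta^{-j}\sigma^j$. We find that the $\zeta$-eigenspace of $\sigma$ on $\hat W$ has dimension $\dim V=\dim W$. This contradicts (iii).
\end{proof}

\section{Blocks with a normal abelian defect group}\label{sec:normal}

\subsection{Skew group orders}

Let $D$ be a finite abelian $p$-group, and let $E$ be a finite $p'$-group acting faithfully on $D$. Then $A=k[D\rtimes E]$ is a single block, since $D$ is a self-centralising normal $p$-subgroup.

Let $R$ be as in Section~\ref{sec:obstruction}. Let $\Gamma$ be a commutative $R$-order with an action of $E$, such that $k\otimes_R\Gamma\cong kD$ equivariantly. Then $\La=\Gamma\rtimes E$ is an $R$-order which reduces to $A$.

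\begin{defn}
A \emph{point} of $\Gamma$ is an $R$-algebra homomorphism $\lambda\colon\Gamma\to R$. It is \emph{free} if $\lambda\circ g\neq\lambda$ for all $g\in E\setminus\{1\}$.
\end{defn}

\begin{prop}\label{prop:points}
Let $\sigma$ be an $R$-algebra automorphism of $\Gamma$, of finite order prime to $p$, which commutes with $E$. Suppose that there are free points $\lambda$ and $\mu$, and $z\in E\setminus\{1\}$, such that
\[
\lambda\circ\sigma=\lambda\qquad\text{and}\qquad\mu\circ\sigma=\mu\circ z.
\]
Then the hypotheses of Theorem~\ref{thm:criterion} are satisfied. In particular, the shifts of $A$ lie in pairwise distinct components of $\tilt A$.
\end{prop}

\begin{proof}
Extend $\sigma$ to $\La$ by letting it fix $E$ pointwise. Every indecomposable projective $\La$-module has the form $\La\varepsilon$ for a primitive idempotent $\varepsilon\in RE$, so it is $\sigma$-stable.

For a free point $\nu$, let $V_\nu$ be the $K\La$-module with basis $\{v_g\mid g\in E\}$ and action
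\[
g'v_g=v_{g'g},\qquad \gamma v_g=\nu(g^{-1}(\gamma))v_g\qquad(g'\in E,\ \gamma\in\Gamma).
\]
The algebra $K\Gamma$ is a product of local algebras. Let $c$ be its primitive idempotent with $\nu(c)=1$. The $E$-conjugates of $c$ are distinct, as $\nu$ is free. Their sum is a central idempotent of $K\La$, and the corresponding direct factor is isomorphic to the algebra of $|E|\times|E|$ matrices over $cK\Gamma$. Its unique simple module is $V_\nu$. So $V_\nu$ is solitary and absolutely simple.

As a $KE$-module, $V_\nu$ is the regular module. Hence $\langle\La\varepsilon,V_\nu\rangle=\dim\varepsilon KE$ does not depend on $\nu$. It equals $1$ when $\varepsilon$ is the idempotent of the trivial representation. This proves (i) and (ii) for $V=V_\lambda$ and $W=V_\mu$.

Since $\sigma$ commutes with $E$ and fixes $\lambda$, the elements $a$ and $\sigma(a)$ act identically on $V$, for all $a\in\La$. So $V$ extends to a module $\hat V$ on which $\sigma$ acts trivially.

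On $W$, define $\sigma v_g=v_{gz}$. This commutes with $E$, and for $\gamma\in\Gamma$ we have
\[
\sigma(\gamma)v_{gz}=\mu\bigl(\sigma z^{-1}g^{-1}(\gamma)\bigr)v_{gz}=\mu\bigl(g^{-1}(\gamma)\bigr)v_{gz}=\sigma(\gamma v_g).
\]
If $r$ is the order of $\sigma$, then $\mu=\mu\circ\sigma^r=\mu\circ z^r$, so $z^r=1$. We have thus defined an extension $\hat W$ of $W$. As $z\neq1$, the action of $\sigma$ on it is not scalar.
\end{proof}

\subsection{Lifts to characteristic zero}

Let $\cO$ be a complete discrete valuation ring of characteristic zero with residue field $k$, which contains a primitive $|D|$th root of unity. We may take $R=\cO$ and $\Gamma=\cO D$. The points of $\Gamma$ are then the linear characters of $D$.

\begin{thm}\label{thm:A}
For every non-trivial finite $p'$-group $E$, there is an elementary abelian $p$-group $D$ with a faithful action of $E$ such that the shifts of $A=k[D\rtimes E]$ lie in pairwise distinct components of $\tilt A$.
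\end{thm}

\begin{proof}
Choose $z\in E$ of order $r>1$. Let $U$ be the additive group of the regular module $\mathbb F_pE$. The regular module is self-dual, so $U$ has a linear character $\theta$ with trivial stabiliser in $E$.

Let $D=U^r$, with coordinates indexed by $\Z/r\Z$ and the diagonal action of $E$. For $u\in D$, define
\[
\sigma(u)_i=u_{i-1},\qquad \lambda(u)=\prod_i\theta(u_i),\qquad \mu(u)=\prod_i\theta(z^iu_i).
\]
Both $\lambda$ and $\mu$ are free, since they restrict to $\theta$ on the coordinate $i=0$. We have $\lambda\circ\sigma=\lambda$ and $\mu\circ\sigma=\mu\circ z$, so Proposition~\ref{prop:points} applies.
\end{proof}

\begin{prop}\label{prop:split}
Suppose that $E\neq1$ is cyclic and that $D=D_0\times D_1\times D_2$, where each factor is $E$-stable. If $D_1$ and $D_2$ are non-trivial and $E$ acts freely on both, then the hypotheses of Proposition~\ref{prop:points} hold for $\Gamma=\cO D$.
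\end{prop}

\begin{proof}
Let $\lambda$ and $\mu$ be non-trivial linear characters of $D_1$ and $D_2$, respectively, extended trivially on the other factors. For $g\neq1$, the map $x\mapsto g(x)x^{-1}$ is injective, and hence surjective, on $D_1$ and on $D_2$. So $\lambda$ and $\mu$ are free. Choose $z\in E\setminus\{1\}$, and let $\sigma$ act as $z$ on $D_2$ and trivially on $D_0\times D_1$. Then $\lambda\circ\sigma=\lambda$ and $\mu\circ\sigma=\mu\circ z$.
\end{proof}

\begin{eg}
Let $p=3$ and $N=(C_3\times C_3)\rtimes C_2$, where $C_2$ acts by inversion. Here $\sigma$ inverts the second factor, and $N\rtimes\Sigma\cong\mathfrak S_3\times\mathfrak S_3$. The modules $\hat V$ and $\hat W$ are the two-dimensional simple modules of the two factors $\mathfrak S_3$. Their restrictions to $N$ both have decomposition numbers $(1,1)$, but they have different Brauer characters as modules for $\mathfrak S_3\times\mathfrak S_3$. It follows that $kN[1]$ cannot be reached from $kN$ by irreducible mutations.
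\end{eg}

\subsection{Deformations in characteristic $p$}

Proposition~\ref{prop:split} gives no information when $E$ acts indecomposably on $D$. For this case we use a different order.

Suppose that $E$ is abelian. By \cite[Theorem~5.2.2]{Gor80}, $D$ is a direct product of $E$-stable homocyclic subgroups. Consider one such factor $D'$, of exponent $n$, and let $J$ be the radical of $kD'$. Choose an $E$-stable complement to $J^2$ in $J$, and a basis of it consisting of eigenvectors for $E$. These elements generate $kD'$, and their $n$th powers vanish. Comparing dimensions, and combining the factors, we obtain
\[
kD\cong k[x_1,\dots,x_m]/(x_1^{n_1},\dots,x_m^{n_m}),\qquad g(x_i)=\alpha_i(g)x_i\quad(g\in E).
\]
Here the $n_i$ are the orders of the cyclic factors of $D$, and the $\alpha_i$ are the characters of $E$ on $k\otimes_{\mathbb F_p}D/\Phi(D)$. Let $e_i$ be the order of $\alpha_i$. For $I\subseteq\{1,\dots,m\}$, put $E_I=\bigcap_{i\in I}\ker\alpha_i$, with $E_\varnothing=E$.

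\begin{prop}\label{prop:deform}
Suppose that there are subsets $I$ and $I'$ such that $E_I=E_{I'}=1$ and $E_{I\cap I'}\neq1$, and that $n_i>e_i$ for all $i\in I\cup I'$. Then $k[D\rtimes E]$ is not tilting-connected.
\end{prop}

\begin{proof}
Let $R=k[[t]]$ and $\Gamma=R[x_1,\dots,x_m]/(f_1,\dots,f_m)$, where
\[
f_i=\begin{cases}x_i^{n_i-e_i}(x_i^{e_i}-t^{e_i})&\text{if }i\in I\cup I',\\ x_i^{n_i}&\text{otherwise.}\end{cases}
\]
Each $f_i$ is monic in $x_i$ and is an eigenvector for $E$. So $\Gamma$ is an $R$-order with an action of $E$, and it reduces to $kD$.

Let $\lambda$ send $x_i$ to $t$ for $i\in I$, and to $0$ otherwise. Define $\mu$ in the same way using $I'$. These are points of $\Gamma$ because $n_i>e_i$, and they are free because $E_I=E_{I'}=1$.

Choose $z\neq1$ in $E_{I\cap I'}$. Let $\sigma$ multiply $x_i$ by $\alpha_i(z)$ for $i\in I'$, and fix the other generators. This is an automorphism of $\Gamma$, of order prime to $p$, which commutes with $E$. It fixes $x_i$ for every $i\in I$, so $\lambda\circ\sigma=\lambda$. Also $\mu\circ\sigma=\mu\circ z$. Now apply Proposition~\ref{prop:points}.
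\end{proof}

\subsection{Cyclic inertial quotients}

\begin{thm}\label{thm:B}
Let $B$ be a block with a normal abelian defect group $D$, whose inertial quotient $E$ is cyclic and acts freely on $[D,E]$.
\begin{enumerate}
\item If $[D,E]$ is cyclic or a Klein four group, then $B$ is tilting-connected.
\item If $[D,E]$ is a direct product of two non-trivial $E$-stable subgroups, then $B$ is not tilting-connected.
\item If $[D,E]$ is non-cyclic and has exponent greater than $|E|$, then $B$ is not tilting-connected.
\end{enumerate}
\end{thm}

\begin{proof}
By K\"ulshammer's theorem~\cite{Kul85}, $B$ is Morita equivalent to a twisted group algebra of $D\rtimes E$, with twist inflated from $H^2(E,k^\times)$. This group vanishes as $E$ is cyclic, so we may assume that $B=k[D\rtimes E]$. By \cite[Theorem~5.2.3]{Gor80}, $D=[D,E]\times C_D(E)$. Thus
\[
B\cong k\bigl[[D,E]\rtimes E\bigr]\otimes kC_D(E).
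\]

In case (i), the first tensor factor either has finite representation type, or is $k\mathfrak A_4$ with $p=2$. The result follows from Theorem~\ref{thm:known} and Lemma~\ref{lem:tensor}.

Case (ii) follows from Propositions~\ref{prop:points} and~\ref{prop:split}.

In case (iii), we may assume by (ii) that $E$ acts indecomposably on $[D,E]$. Then $[D,E]$ is homocyclic, of rank at least $2$ and exponent $n>|E|$. The action is coprime and free, so it is also free on the Frattini quotient of $[D,E]$. Hence every character of $E$ arising from that quotient is faithful. We may therefore number the generators so that $n_1=n_2=n$ and $\alpha_1,\alpha_2$ are faithful. Proposition~\ref{prop:deform} now applies, with $I=\{1\}$ and $I'=\{2\}$.
\end{proof}

\begin{cor}\label{cor:B}
In the situation of Theorem~\ref{thm:B}, suppose that $|E|<p$ or $|E|\leq3$. Then $B$ is tilting-connected if and only if $[D,E]$ is cyclic or a Klein four group.
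\end{cor}

\begin{proof}
If $|E|<p$, then parts (i) and (iii) of the theorem cover all cases. Otherwise $|E|=3$ and $p=2$. A group $[D,E]$ not covered by (i), (ii) or (iii) would be elementary abelian and indecomposable. By Maschke's theorem it would be a non-trivial simple $\mathbb F_2C_3$-module. It would then be a Klein four group, which is covered by (i).
\end{proof}

\begin{rem}
For cyclic $E$ acting freely, Theorem~\ref{thm:B} leaves only the cases in which $[D,E]$ is an indecomposable module of exponent less than $|E|$. We do not know the answer for $C_2^3\rtimes C_7$ when $p=2$, for instance.
\end{rem}

\begin{cor}\label{cor:SL4}
For every odd prime $p$, there are infinitely many primes $q$ such that $k\,\mathrm{SL}_4(q)$ has a block which is not tilting-connected.
\end{cor}

\begin{proof}
Choose an odd prime $r\neq p$, a prime $q\equiv1\pmod{pr}$, and $a\in\mathbb F_q^\times$ of order $r$. Let $s$ be the image of $\operatorname{diag}(1,-1,a,-a)$ in $\mathrm{PGL}_4(q)$. It is a $p'$-element, and its connected centraliser is the diagonal torus. Its component group has order $2$, and is generated by the permutation $(1\,2)(3\,4)$.

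Let $S$ be the diagonal torus of $\mathrm{SL}_4(q)$, and let $N$ be its extension by this permutation. As the component group is cyclic, \cite[Theorem~7.7]{BDR17} shows that the sum of the blocks of $k\,\mathrm{SL}_4(q)$ attached to $s$ is Morita equivalent to $kNf$. Here $f$ is the $N$-stable block idempotent of $kS$ attached to $s$.

The Sylow $p$-subgroup $D$ of $S$ is normal in $N$ and has centraliser $S$. So $kNf$ is a block with normal defect group $D$ and inertial quotient $E$ of order $2$. The group $[D,E]$ consists of the $p$-elements of the form $\operatorname{diag}(x,x^{-1},y,y^{-1})$, so it is not cyclic. Now apply Corollary~\ref{cor:B}.
\end{proof}

\section{Mutations of the Brauer correspondent}\label{sec:broue}

We now prove Theorem~\ref{thm:introC}. If $p$ is odd, choose a prime $q\equiv-1\pmod{p^2}$ and let $H=\mathrm{PSL}_2(q)$. If $p=2$, let $H=\mathfrak A_5$. Let $P$ be a Sylow $p$-subgroup of $H$, and let $F=N_H(P)/C_H(P)$. For odd $p$, the group $P$ is cyclic of order at least $9$, and $|F|=2$. For $p=2$, it is a Klein four group, and $|F|=3$. In both cases $F$ acts freely on $P$.

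Let $B_1$ be the principal block of $kH$. Its Brauer correspondent is isomorphic to $b_1=k[P\rtimes F]$. We need two standard facts.
\begin{itemize}
\item The blocks $B_1$ and $b_1$ are derived equivalent; see \cite{Ric89} for odd $p$, and \cite{Ric96} for $p=2$.
\item The Cartan invariant $c_{11}$ of the trivial $B_1$-module is $2$ for odd $p$, and $4$ for $p=2$; see \cite{Bur76}.
\end{itemize}

Let $N=(P\times P)\rtimes F$, with the diagonal action, and let $G=N\times H$. Then $G$ has abelian Sylow $p$-subgroups. Its principal block and the Brauer correspondent of this block are
\[
B=kN\otimes B_1\qquad\text{and}\qquad b\cong kN\otimes b_1.
\]

\subsection{Cartan forms}

For any of these algebras, the \emph{Cartan form} is the positive definite quadratic form on its Grothendieck group whose Gram matrix is the Cartan matrix. It is the Euler form on perfect complexes. Its Gram matrix with respect to the indecomposable summands of a basic tilting complex $T$ is therefore the Cartan matrix of $\End(T)^{\rm op}$. We write $Q$, $Q'$, $Q_1$ and $Q_1'$ for the Cartan forms of $b$, $B$, $b_1$ and $B_1$, respectively.

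Put
\[
e=|F|,\qquad m=(|P|-1)/e,\qquad a=(|P|^2-1)/e=(|P|+1)m.
\]
The Frobenius group $P\rtimes F$ has $e$ linear characters, and $m$ further irreducible characters, each of which reduces to the sum of all $e$ simple modules. Hence, in the basis of indecomposable projectives,
\begin{equation}\label{eq:Q1}
Q_1(y)=\sum_{j=1}^e y_j^2+m\Bigl(\sum_{j=1}^e y_j\Bigr)^2.
\end{equation}
The Cartan form of $kN$ is given by the same formula, with $a$ in place of $m$.

Using the basis of indecomposable projective $kN$-modules, we identify $K_0(b)$ with $K_0(b_1)^e$. Define $\pi\colon K_0(b)\to K_0(b_1)$ by $\pi(x_1,\dots,x_e)=x_1+\dots+x_e$. Then
\begin{equation}\label{eq:Q}
Q(x)=\sum_{i=1}^eQ_1(x_i)+aQ_1(\pi x).
\end{equation}
We define $\pi'\colon K_0(B)\to K_0(B_1)$ in the same way, and the analogous formula holds for $Q'$.

\begin{lem}\label{lem:isometry}
If $\varphi\colon K_0(B)\to K_0(b)$ is a bijective linear isometry, then $Q_1(\pi\varphi x)=Q_1'(\pi'x)$ for all $x\in K_0(B)$.
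\end{lem}

\begin{proof}
The sublattice $\ker\pi$ is spanned by the vectors whose only non-zero entries are $y$ and $-y$, where $y$ is the class of an indecomposable projective $b_1$-module. On such a vector, $Q$ takes the value $2(m+1)$. This is at most $a$, because $|P|\geq4$. On the other hand, \eqref{eq:Q} shows that $Q(x)>a$ whenever $\pi x\neq0$. So $\ker\pi$ is the sublattice spanned by all $x$ with $Q(x)\leq a$.

The lattices $K_0(B_1)$ and $K_0(b_1)$ are isometric, since the blocks are derived equivalent. Hence $\ker\pi'$ has the same description in terms of $Q'$. It follows that $\varphi(\ker\pi')=\ker\pi$.

The minimum of $Q$ on the real affine space $x+\mathbb R\ker\pi$ is attained when all $e$ entries are equal. By \eqref{eq:Q}, it is $(a+1/e)Q_1(\pi x)$. The same formula holds for $Q'$, and $\varphi$ preserves these minima.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:introC}}

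\begin{lem}\label{lem:positive}
If $X$ is a summand of some $T\in\tilt^\circ b$, then $\pi[X]$ is a non-negative combination of the classes of the indecomposable projective $b_1$-modules.
\end{lem}

\begin{proof}
By Propositions~\ref{prop:points} and~\ref{prop:split}, there are an automorphism $\sigma$ of $\cO N$ and modules $\hat V$ and $\hat W$ which satisfy the hypotheses of Theorem~\ref{thm:criterion}. As $F$ is abelian, all the decomposition numbers of $V$ and $W$ are equal to $1$.

Let $\La=\cO N\otimes\cO[P\rtimes F]$, with $\sigma$ acting on the first factor. Then $\sigma$ fixes the isomorphism class of each indecomposable projective module. Let $U_1,\dots,U_e$ be the one-dimensional $K[P\rtimes F]$-modules. They lift the simple $b_1$-modules.

The modules $V\otimes U_j$ and $W\otimes U_j$ are simple, and they are solitary as $K\La$ is semisimple. The linear form attached to each of them is the $j$th coordinate of $\pi$, so they have the same primitive class. Thus $\hat V\otimes U_j$ and $\hat W\otimes U_j$ satisfy the hypotheses of Theorem~\ref{thm:criterion}, and $d_T(V\otimes U_j)=0$. By \eqref{eq:sign}, the $j$th coordinate of $\pi[X]$ is non-negative.
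\end{proof}

\begin{thm}\label{thm:C}
The blocks $B$ and $b$ are derived equivalent. If $T\in\tilt^\circ b$, then the Cartan matrix of $\End(T)^{\rm op}$ differs from that of $B$, for every ordering of the simple modules. In particular, $\End(T)^{\rm op}$ is not Morita equivalent to $B$.
\end{thm}

\begin{proof}
Tensor products over $k$ preserve derived equivalence~\cite{Ric91a}, which gives the first statement.

Suppose that the Cartan matrices agree for some $T\in\tilt^\circ b$. By Theorem~\ref{thm:AI}(i), there is a bijective isometry $\varphi\colon K_0(B)\to K_0(b)$ which sends the classes of the indecomposable projective modules to the classes of the indecomposable summands of $T$.

Let $x$ be the class of the projective cover of the trivial $B$-module. Then $\pi'x$ is the class of the projective cover of the trivial $B_1$-module. By Lemmas~\ref{lem:isometry} and~\ref{lem:positive}, the vector $y=\pi\varphi x$ has non-negative integer coordinates, and $Q_1(y)=c_{11}$.

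By \eqref{eq:Q1}, the value of $Q_1$ on such a vector is $0$, or $m+1$, or at least $4m+2$. For odd $p$ we have $m\geq4$ and $c_{11}=2$. For $p=2$ we have $m=1$ and $c_{11}=4$. In both cases this is a contradiction.
\end{proof}

\end{document}
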